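\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\tr}{\triangleright}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Crossed Modules from Arbitrary Diagrams of Knotted Surfaces, and a 2-Knot whose Second Homotopy Module is not Finitely Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
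\maketitle

\begin{abstract}
Let $M$ be the complement of a knotted surface in $S^4$. Faria Martins calculated the crossed module $\Pi_2(M,M^{(1)})$, and hence the algebraic 2-type of $M$, from an oriented knot with bands whose post-knot is a standard diagram of the unlink. We remove these hypotheses. Any marked vertex diagram of any surface, orientable or not, yields a presentation of $\Pi_2(M,M^{(1)})$, up to an explicit number of free products with $\Pi_2(D^2,S^1)$, with one 2-relation of length four for each crossing and each vertex. We then prove that no method can go on to produce a finite presentation of $\pi_2(M)$. There is a smooth knotted sphere in the standard $S^4$ for which $\pi_2(M)$ is not finitely generated over $\pi_1(M)$; even its group of coinvariants has infinite rank. This settles a finiteness question going back to Lomonaco. Such embeddings exist for every closed connected surface.
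\end{abstract}

\tableofcontents

\section*{Introduction}

Let $M$ be the complement of an open regular neighborhood of a closed surface $\Sigma$ smoothly embedded in $S^4$. The algebraic 2-type of $M$ consists of the group $\pi_1(M)$, the $\pi_1(M)$-module $\pi_2(M)$ and the $k$-invariant in $H^3(\pi_1(M),\pi_2(M))$. All three are encoded in the fundamental crossed module $\Pi_2(M,M^{(1)})$, where $M^{(1)}$ is the union of the 0- and 1-handles of $M$; see \cite{MLW,FM}. Lomonaco \cite{L} gave a first method for calculating the algebraic 2-type of a knotted sphere. The survey \cite{C} describes later work.

The main result of Faria Martins \cite{FM} is a finite presentation of $\Pi_2(M,M^{(1)})$, read from a knot with bands representing $\Sigma$. It requires that $\Sigma$ be oriented, that each band keep the same side facing upwards, and that the post-knot be drawn as a standard unlink. The last requirement is the serious one. The 2-relations come from the attaching spheres of the 3-handles, and to see these one must first untangle an unlink, dragging the bands along. The recent calculation for closed 4-manifolds in \cite{Flat} also uses such attaching spheres.

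Our first result (Theorems \ref{main1} and \ref{calculus}) needs none of these hypotheses. From an arbitrary marked vertex diagram we write down a presentation of $\Pi_2(M,M^{(1)})$, stabilized by a known number of copies of $\Pi_2(D^2,S^1)$. The rules are local, and the size of the presentation is linear in that of the diagram. The surface may be non-orientable or disconnected, and the method extends to other 4-manifolds. We use Lomonaco's splitting of the complement \cite{L} and the van Kampen theorem of Brown and Higgins \cite{BH}. The resulting formula for $\pi_2(M)$ is a case of one due to Brown \cite{B}. What we add is a finite presentation for which no sphere has to be found.

One would like to go further, and to extract from the diagram a finite presentation of the module $\pi_2(M)$ itself. This can be done for spun knots \cite{AL}, and it is done for the Spun Trefoil and the Spun Hopf Link in \cite{FM}. Whether $\pi_2(M)$ is always finitely generated is raised in \cite[1.2]{FM}, with a reference to Problem 5 of \cite{L}, and the doubt is given there as a reason for working with the relative crossed module. By Schanuel's Lemma, finite generation is equivalent to $\pi_1(M)$ being of type $FP_3$. This holds for fibred 2-knots; see \cite{N}. If the genus is unrestricted, every high-dimensional knot group is available \cite{Si}, so the difficulty lies in low genus, and above all with spheres. We know of no earlier answer in that case.

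Our second and principal result (Theorem \ref{main2}) is a negative answer. \emph{Every closed connected surface, and in particular $S^2$, has a smooth embedding in $S^4$ for which $\Q\otimes_{\Z[\pi_1(M)]}\pi_2(M)$ is infinite dimensional.} Thus the crossed module always has a small finite presentation, while its kernel $\pi_2(M)$ need not have a finite set of generators.

The infinite generation arises as in Stallings' example \cite{St}, by amalgamating over a finitely generated group with infinitely generated second homology. Ours is a finite extension of a Bestvina--Brady group \cite{BB}. The obstacle is that the complement of a sphere has Euler characteristic zero, which leaves no room for the extra relations of such an amalgam. We obtain them from torsion. Satellites along loops of finite order, in the manner of \cite{GM,Kn}, allow one to impose a torsion relation on a meridian, and we do this twice. The first relation creates the Bestvina--Brady group, and the second creates the amalgam. In between, we change the meridian by sliding 5-dimensional handles, as in \cite{AC,Le}.

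\section{Preliminaries and General Results}

We write $[g,h]=ghg^{-1}h^{-1}$, and $\nc{\,\cdot\,}$ denotes normal closure.

\subsection{Crossed Modules}

We follow the conventions of \cite{FM}. A crossed module $\G=(G,E,\partial,\tr)$ consists of a morphism $\partial\colon E\to G$ and a left action of $G$ on $E$ by automorphisms, satisfying $\partial(X\tr e)=X\partial(e)X^{-1}$ and $\partial(e)\tr f=efe^{-1}$. The coproduct of crossed modules is called the free product, and is denoted by $\vee$. A morphism $\Pi_2(D^2,S^1)\to\G$ is the same thing as an element of $E$.

Let $\partial_0\colon S\to H$ be a map from a set into a group. A 2-relation is an element of the free crossed module on $\partial_0$ having trivial boundary. The crossed module presented by $\partial_0$ and a set of 2-relations has base group $H$. Its morphisms into $\G$ are the pairs consisting of a morphism $f\colon H\to G$ and a map $\psi\colon S\to E$, such that $\partial\psi=f\partial_0$ and every 2-relation is sent to $1$.

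The group $E\rtimes G$ has product $(e,X)(f,Y)=(e\,(X\tr f),XY)$. It comes with two morphisms into $G$:
$$\sigma_-(e,X)=X,\qquad \sigma_+(e,X)=\partial(e)X.$$
The crossed module axioms show that $\iota(e)=(e^{-1},\partial(e))$ defines an isomorphism $\iota\colon E\to\ker\sigma_+$, and that
\begin{equation}\label{conj}
(f,X)\,\iota(e)\,(f,X)^{-1}=\iota(X\tr e).
\end{equation}

\subsection{The Crossed Module of a Splitting}\label{splitting}

Let $W$ be a group with epimorphisms $q_\pm\colon W\to F_\pm$ onto free groups of finite ranks $c_\pm$, and put $N_\pm=\ker q_\pm$. There is a crossed module
$$\NN=\big(F_-,\;N_+/[N_+,N_-],\;\partial,\;\tr\big),$$
whose boundary is induced by $q_-$ and whose action is induced by conjugation in $W$.

\begin{Lemma}\label{vk}
Let $U=U_-\cup U_+$, where $U_0=U_-\cap U_+$ is connected and has a collar on each side. Suppose that $U_\pm$ is homotopy equivalent to a wedge of $c_\pm$ circles, and that the maps $q_\pm\colon W=\pi_1(U_0)\to F_\pm=\pi_1(U_\pm)$ are onto. Then $\Pi_2(U,U_-)\cong\NN$.
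\end{Lemma}

\begin{Proof}
Since $\pi_2(U_+)=0$, the crossed module $\Pi_2(U_+,U_0)$ is the inclusion $N_+\to W$, with the conjugation action. The pair $(U_+,U_0)$ is 1-connected, so the 2-dimensional van Kampen theorem \cite{BH} applies. It says that $\Pi_2(U,U_-)$ is the pushout of
$$\Pi_2(U_-,U_-)\longleftarrow\Pi_2(U_0,U_0)\longrightarrow\Pi_2(U_+,U_0).$$
Hence a morphism $\Pi_2(U,U_-)\to\G$ is a morphism $(f,\psi)$ from $N_+\to W$ into $\G$ with $f(N_-)=1$. By equivariance, $\psi$ then vanishes on $[N_+,N_-]$. These are exactly the morphisms $\NN\to\G$.
\end{Proof}

The description of $\NN$ is not a finite presentation. To obtain one, suppose that $W=\langle x_1,\dots,x_p\mid r_1,\dots,r_l\rangle$. For a word $w$ in the $x_i$, let $w^\pm$ be the element $q_\pm(w)$, regarded as lying in $F_-*F_+$. Consider the free crossed module over $F_-*F_+$ on generators $e_{x_1},\dots,e_{x_p}$, with
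\begin{equation}\label{bdry}
\partial(e_{x_i})=x_i^+(x_i^-)^{-1}.
\end{equation}
Define $\delta(w)$ by requiring that $w\mapsto(\delta(w),w^-)$ be the morphism into the semidirect product which sends $x_i$ to $(e_{x_i},x_i^-)$. Explicitly:
$$\delta(x_i)=e_{x_i},\qquad \delta(x_i^{-1})=(x_i^-)^{-1}\tr e_{x_i}^{-1},\qquad \delta(vw)=\delta(v)\,(v^-\tr\delta(w)).$$
Applying $\sigma_+$ gives $\partial\delta(w)=w^+(w^-)^{-1}$, so each $\delta(r_j)$ is a 2-relation. Let $\CC$ be the crossed module presented by (\ref{bdry}) and the 2-relations $\delta(r_1),\dots,\delta(r_l)$.

Finally, let $\Col(\G)$ be the set of morphisms $\Phi\colon W\to E\rtimes G$ such that $\sigma_-\Phi(N_-)=1$ and $\sigma_+\Phi(N_+)=1$. We call them $\G$-colorings.

\begin{Proposition}\label{stable}
There are bijections, natural in $\G$,
$$\Hom(\CC,\G)\cong\Col(\G)\cong\Hom(\NN,\G)\times E^{c_+}.$$
Consequently $\CC\cong\NN\vee\Pi_2(D^2,S^1)^{\vee c_+}$.
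\end{Proposition}

\begin{Proof}
A morphism $\CC\to\G$ consists of morphisms $f_\pm\colon F_\pm\to G$ and elements $\epsilon_i\in E$, such that $\partial(\epsilon_i)=f_+(x_i^+)f_-(x_i^-)^{-1}$ and the 2-relations hold. The 2-relations say precisely that $x_i\mapsto(\epsilon_i,f_-(x_i^-))$ defines a morphism $\Phi$ on $W$. The boundary conditions then say that $\sigma_\pm\Phi=f_\pm q_\pm$. Conversely, a coloring determines $f_\pm$ by these equations, because $q_\pm$ is onto. This gives the first bijection.

For the second, choose $y_1,\dots,y_{c_+}\in W$ mapping to a basis of $F_+$. Then $W$ is the semidirect product of $N_+$ and the free group on the $y_j$. Given a coloring $\Phi$, there is a unique morphism $\psi\colon N_+\to E$ with $\Phi=\iota\psi$ on $N_+$. We have $\partial\psi=f_-q_-$ on $N_+$, and (\ref{conj}) gives
$$\psi(wnw^{-1})=f_-q_-(w)\tr\psi(n),\qquad w\in W,\ n\in N_+.$$
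Thus $(f_-,\psi)$ defines a morphism $\NN\to\G$. We assign to $\Phi$ this morphism, together with the $E$-components of the $\Phi(y_j)$.

Conversely, take a morphism $(f_-,\psi)\colon\NN\to\G$ and $\eta_1,\dots,\eta_{c_+}\in E$. Put $\Phi=\iota\psi$ on $N_+$ and $\Phi(y_j)=(\eta_j,f_-q_-(y_j))$. By (\ref{conj}), this extends to a morphism on the semidirect product $W$. It satisfies $\sigma_-\Phi=f_-q_-$ and $\sigma_+\Phi(N_+)=1$, so it is a coloring. The two constructions are mutually inverse, and natural in $\G$. The last assertion follows from the Yoneda Lemma.
\end{Proof}

\subsection{A Test for Finite Generation}

\begin{Lemma}\label{hopf}
Let $M$ have the homotopy type of a finite connected complex, and let $\pi=\pi_1(M)$. If $H_3(\pi;\Q)$ is infinite dimensional, then so is $\Q\otimes_{\Z[\pi]}\pi_2(M)$. In particular, $\pi_2(M)$ is not finitely generated over $\Z[\pi]$.
\end{Lemma}

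\begin{Proof}
The spectral sequence of the universal cover gives an exact sequence
$$H_3(M;\Q)\to H_3(\pi;\Q)\to\Q\otimes_{\Z[\pi]}\pi_2(M),$$
and its first term is finite dimensional.
\end{Proof}

\section{Complements of Knotted Surfaces}

\subsection{The Splitting Defined by a Knot with Bands}

Write $S^4=B_-\cup B_+$, where the two 4-balls meet along $S^3$. A knot with bands $K\subset S^3$ is the union of a link $K_-$, the pre-knot, and finitely many disjoint bands attached to it. Surgery along the bands gives the post-knot $K_+$. We assume only that $K_-$ and $K_+$ are unlinks, with $c_-$ and $c_+$ components. No orientation is chosen.

The bands, together with trivial systems of disks $D_\pm\subset B_\pm$ bounded by $K_\pm$, form a knotted surface $\Sigma$. Every closed surface in $S^4$ is isotopic to one of this form; see \cite{KSS}, and \cite{Ka} for the non-orientable case. As in \cite{FM} and \cite[6.2]{GS}, the 1-handlebody $M^{(1)}$ of the complement $M$ is the part of $M$ lying below the bands. Put
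$$W=\pi_1(S^3\setminus K),\qquad F_\pm=\pi_1(S^3\setminus K_\pm).$$
The groups $F_\pm$ are free of rank $c_\pm$. By general position, the maps $q_\pm\colon W\to F_\pm$ induced by inclusion are onto. So we are in the situation of \ref{splitting}.

\begin{Theorem}\label{main1}
For any knot with bands $K$, we have $\Pi_2(M,M^{(1)})\cong\NN$. In particular
$$\pi_2(M)\cong(N_+\cap N_-)/[N_+,N_-].$$
For any finite presentation of $W$, the associated crossed module $\CC$ satisfies
$$\CC\cong\Pi_2(M,M^{(1)})\vee\Pi_2(D^2,S^1)^{\vee c_+}.$$
\end{Theorem}

\begin{Proof}
Let $U=S^4\setminus\Sigma$ and $U_\pm=B_\pm\setminus\Sigma$, so that $U_0=S^3\setminus K$. The manifolds $U_\pm$ and $B_\pm\setminus D_\pm$ have the same interior, so the inclusion of the first in the second is a homotopy equivalence. As the disks are trivial, $B_\pm\setminus D_\pm$ is homotopy equivalent to a wedge of $c_\pm$ circles, and the inclusion of $S^3\setminus K_\pm$ identifies its fundamental group with $F_\pm$. The inclusions $M\subset U$ and $M^{(1)}\subset U_-$ are homotopy equivalences. Now apply Lemma \ref{vk} and Proposition \ref{stable}. Since $\pi_2(M^{(1)})=0$, the group $\pi_2(M)$ is the kernel of the boundary map of $\NN$.
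\end{Proof}

Free products with $\Pi_2(D^2,S^1)$ do not affect the algebraic 2-type. They are the ambiguity which already arises from the choice of a cell decomposition; see \cite[1.2.2]{FM}.

\subsection{The Calculus}

Shrinking each band to a point turns $K$ into a 4-valent graph, with a marker at each vertex recording which smoothing is $K_-$. A regular projection of it is a marked vertex diagram; see \cite{L,Yo}. Orient the edges arbitrarily, and cut them into arcs at the undercrossings.

The Wirtinger presentation of $W$ has one generator for each arc. A crossing gives a relation $zx=xy$, where $x$ is the upper arc and $y,z$ are the lower arcs, in the order prescribed by the sign of the crossing. A vertex gives a relation $u_1u_2u_3u_4=1$. Here $u_1,\dots,u_4$ correspond to the four ends at the vertex, in cyclic order, and $u_i$ is a generator or the inverse of one according as the end points in or out. Start the numbering so that $K_-$ joins the first end to the second.

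Adding the relations $u_1u_2=1$, one for each vertex, gives a Wirtinger presentation of $F_-$. Adding instead the relations $u_2u_3=1$ gives one of $F_+$. Evaluating $\delta$ on the relators of $W$, and using $(u_1u_2)^-=1$, we obtain from Theorem \ref{main1}:

\begin{Theorem}\label{calculus}
Consider any marked vertex diagram of a closed surface in $S^4$. The crossed module $\Pi_2(M,M^{(1)})\vee\Pi_2(D^2,S^1)^{\vee c_+}$ is presented over $F_-*F_+$ by:
\begin{enumerate}
\item a generator $e_x$ for each arc $x$, with $\partial(e_x)=x^+(x^-)^{-1}$;
\item the 2-relation $e_z\,(z^-\tr e_x)=e_x\,(x^-\tr e_y)$ for each crossing;
\item the 2-relation $\delta(u_1)\,(u_1^-\tr\delta(u_2))\,\delta(u_3)\,(u_3^-\tr\delta(u_4))=1$ for each vertex.
\end{enumerate}
\end{Theorem}

As in \cite{FM}, the free base group is given by Wirtinger presentations. We do not need a free basis of it.

For a finite crossed module $\G$, the Crossed Module Invariant of \cite{FM} is $I_\G(M)=\#\Hom(\Pi_2(M,M^{(1)}),\G)/(\#E)^{c_-}$. Proposition \ref{stable} reduces it to an ordinary count of group colorings.

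\begin{Corollary}
We have $I_\G(M)=\#\Col(\G)/(\#E)^{c_-+c_+}$. Here $\Col(\G)$ is the set of labelings of the arcs by elements of $E\rtimes G$ which satisfy the Wirtinger relations and, at every vertex, $\sigma_-(u_1u_2)=\sigma_+(u_2u_3)=1$.
\end{Corollary}

\begin{Example}\rm
An unknotted projective plane has a diagram made of two circles meeting in one vertex and one crossing. The group $W$ is free on $x=u_1$ and $y=u_2$, with $N_-=\nc{xy}$ and $N_+=\nc{yx^{-1}}$. A coloring is given by $x\mapsto(e,X)$ and $y\mapsto(f,X^{-1})$, where $\partial(e^{-1}f)=X^2$. Therefore
$$I_\G(M)=\frac{\#\{(X,g)\in G\times E\mid\partial(g)=X^2\}}{\#E},$$
as expected from $M\simeq\mathbb{RP}^2$.
\end{Example}

\begin{Remark}\rm
The same argument applies to a surface in a closed oriented 4-manifold, given by a banded unlink diagram \cite{HKM} with dotted link $L_1$ and framed link $L_2$. Deleting the interiors of the ambient 2-handles only removes 4-cells, and so does not change $\Pi_2$. What is left of the complement is split as in Lemma \ref{vk}. The group $W$ is now $\pi_1(S^3\setminus(K\cup L_1\cup L_2))$ modulo the longitudes of $L_1$. One adds the meridians of $L_2$ to the normal generators of $N_-$, and its framed longitudes to those of $N_+$. The numbers $c_\pm$ are the ranks of $F_\pm$. Again the 3-handles need not be drawn.
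\end{Remark}

\section{The Second Homotopy Module}

A 2-knot is a smooth knotted sphere in the standard $S^4$. Its group is the fundamental group of its complement.

\subsection{Two Ways of Constructing 2-Knots}

Call a move on a tuple of elements of a group \emph{elementary} if it replaces one entry by its inverse, by a conjugate, or by its product with another entry. A sequence of such moves can be undone by another. Moreover, such a sequence can replace an entry by any element congruent to it modulo the normal closure of the other entries.

The following lemma is a relative form of the argument of Andrews and Curtis \cite{AC} and Levine \cite{Le}.

\begin{Lemma}\label{slide}
Let $H$ be the group of a 2-knot with meridian $\mu$. Suppose that a tuple $(r_1,\dots,r_k,\nu)$ in $H*F(x_1,\dots,x_k)$ can be changed into $(x_1,\dots,x_k,\mu)$ by elementary moves. Then
$$\big(H*F(x_1,\dots,x_k)\big)/\nc{r_1,\dots,r_k}$$
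is the group of a 2-knot with meridian $\nu$.
\end{Lemma}

\begin{Proof}
Do surgery on the given 2-knot, and take the connected sum with $k$ copies of $S^1\times S^3$. The resulting manifold $Y$ has group $H*F(x_1,\dots,x_k)$. It contains disjoint framed circles, representing $x_1,\dots,x_k,\mu$, surgery on which gives back $S^4$. Attach 2-handles to $Y\times[0,1]$ along these circles. The upper boundary of this cobordism is $S^4$.

Join each attaching circle to the base point by a path. Reversing a circle inverts its class, and changing the path conjugates it. Sliding one handle over another, along a band following the two paths, multiplies the classes. None of these operations changes the cobordism. Hence we may assume that the attaching circles represent $r_1,\dots,r_k,\nu$, with whatever framings result from the slides.

The belt sphere of the last handle is a smooth sphere in the upper boundary $S^4$. Its exterior is obtained from $Y$ by doing surgery on the first $k$ circles and deleting a neighborhood of the last. Deleting a circle from a 4-manifold does not change the fundamental group, so the group is as stated. A meridian of the belt sphere is parallel to the last attaching circle.
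\end{Proof}

The second construction is the satellite construction; see \cite{GM,Kn}.

\begin{Lemma}\label{satellite}
Let $H$ and $H'$ be the groups of 2-knots $J$ and $J'$. Let $\gamma\in H$, and let $\nu\in H'$ be a meridian. Then $(H*H')/\nc{\gamma\nu^{-1}}$ is the group of a 2-knot.
\end{Lemma}

\begin{Proof}
Represent $\gamma$ by a circle embedded in $S^4\setminus J$. This circle is unknotted in $S^4$, so its exterior is a copy of $D^2\times S^2$, which contains $J$. Identify this copy with a tubular neighborhood of $J'$. The complement of the image of $J$ is the union of $(D^2\times S^2)\setminus J$, with group $H$, and the exterior of $J'$. They meet along $S^1\times S^2$, whose circle factor represents $\gamma$ on one side and $\nu$ on the other. Apply the van Kampen theorem.
\end{Proof}

\subsection{An Auxiliary Group}\label{aux}

Let $A$ be the right-angled Artin group of a pentagon:
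$$A=\langle s_i,\ i\in\Z_5\mid[s_i,s_{i+1}]=1\rangle.$$
Let $\Lambda=A\rtimes\langle a\rangle$, where $a$ has order 5 and $as_ia^{-1}=s_{i+1}$. Put
$$s=s_0,\qquad t=[s,a]=s_0s_1^{-1},\qquad b=sas^{-1}=ta.$$
Then $\langle s,t\rangle=\langle s_0,s_1\rangle\cong\Z^2$, and
\begin{equation}\label{Lambda}
\Lambda=\langle a,s\mid a^5=1,\ [s,[s,a]]=1\rangle.
\end{equation}
Let $P$ be the kernel of the morphism $\chi\colon\Lambda\to\Z$ given by $\chi(s)=1$ and $\chi(a)=0$.

\begin{Lemma}\label{P}
The group $P$ is generated by $a$ and $b$. It has an automorphism $\rho$ of order two which interchanges $a$ and $b$. The subspace $(1-\rho_*)H_2(P;\Q)$ is infinite dimensional.
\end{Lemma}

\begin{Proof}
Since $s$ commutes with $t$, we have $s^{\pm1}as^{\mp1}=t^{\pm1}a$. So $\langle a,b\rangle=\langle a,t\rangle$ is a normal subgroup of $\Lambda$. It lies in $P$, and the quotient by it is generated by $s$. Hence it equals $P$.

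Inverting every $s_i$ and fixing $a$ defines an automorphism of $\Lambda$. Let $\rho$ be this automorphism followed by conjugation by $s$. Then $\rho(s)=s^{-1}$, $\rho(a)=b$ and $\rho(b)=s^{-1}bs=a$. Thus $\rho$ has order two and preserves $P$.

Let $P_0=P\cap A$, so that $P=P_0\rtimes\langle a\rangle$. The presentation complex of $A$ has one vertex, five edges and five squares. It is a non-positively curved square complex, because the pentagon has no triangles, and hence it is aspherical. Consider its infinite cyclic cover, which has group $P_0$. The rational cellular chains of the cover are free over $R=\Q[\tau^{\pm1}]$, where $\tau$ is the deck transformation defined by $s$. For the natural lifts $\alpha_i$ of the edges and $\beta_i$ of the squares,
$$\partial\beta_i=(\tau-1)(\alpha_{i+1}-\alpha_i).$$
Therefore $H_2(P_0;\Q)$ is the free $R$-module generated by $\beta=\beta_0+\dots+\beta_4$. The element $a$ commutes with $\tau$ and permutes the $\beta_i$, so it acts trivially on this module. It follows that $H_2(P;\Q)=R\beta$, with $\tau$ induced by conjugation by $s$.

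From $\rho(s)=s^{-1}$ we get $\rho_*\tau=\tau^{-1}\rho_*$. Write $\rho_*\beta=u\beta$, with $u\in R$. Then
$$(1-\rho_*)(\tau^j\beta)=(\tau^j-u\tau^{-j})\beta.$$
For all large $j$ the Laurent polynomial on the right has top degree $j$. These elements are therefore linearly independent.
\end{Proof}

Let $T=\langle x,y\mid x^2=y^3\rangle$ be the trefoil group. The element $x^2$ is central and of infinite order, and $xy^{-1}$ has infinite order in $T/\langle x^2\rangle=\Z_2*\Z_3$. So these two elements form a basis of a subgroup $\Z^2$. Define
$$\Gamma=\Lambda*_{\Z^2}T,\qquad\text{identifying } s=x^2\text{ and } t=xy^{-1}.$$
The second relation of (\ref{Lambda}) now follows from the centrality of $x^2$ in $T$. Thus
\begin{equation}\label{Gamma}
\Gamma=\langle a,x,y\mid a^5=1,\ x^2=y^3,\ xy^{-1}=[x^2,a]\rangle.
\end{equation}
Next, let $c$ have order two and act on $P$ by $\rho$, and define
$$\Omega=\Gamma*_P\big(P\rtimes\langle c\rangle\big).$$
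Since $P=\langle a,b\rangle$, this amalgam is obtained from $\Gamma$ by adding $c$ and the relations $c^2=1$, $cac^{-1}=b$ and $cbc^{-1}=a$. The third is a consequence of the first two. Hence
\begin{equation}\label{Omega}
\Omega=\langle\Gamma,c\mid c^2=1,\ cac^{-1}=sas^{-1}\rangle.
\end{equation}

\begin{Proposition}\label{H3}
The vector space $H_3(\Omega;\Q)$ is infinite dimensional.
\end{Proposition}

\begin{Proof}
Consider the Mayer--Vietoris sequence
$$H_3(\Omega;\Q)\to H_2(P;\Q)\to H_2(\Gamma;\Q)\oplus H_2(P\rtimes\langle c\rangle;\Q).$$
The subspace $V=(1-\rho_*)H_2(P;\Q)$ maps to zero in the second summand, because $\rho$ is conjugation by $c$ there. The first summand is finite dimensional, since $\Gamma$ is finitely presented. So a subspace of finite codimension in $V$ lies in the image of $H_3(\Omega;\Q)$. Now use Lemma \ref{P}.
\end{Proof}

\subsection{Construction of the Knotted Sphere}

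Let $G_0$ be the group of the 5-twist-spun trefoil, and let $\mu$ be a meridian. By Zeeman \cite{Z}, the commutator subgroup of $G_0$ is the binary icosahedral group $SL_2(\mathbb{F}_5)$, and $\mu^5$ is central in $G_0$. The group $SL_2(\mathbb{F}_5)$ contains an element of order two, and exactly 24 elements of order five. Conjugation by $\mu$ permutes the latter in orbits of size 1 or 5, so it fixes one of them. Call this element $a$. Then $\langle a,\mu\rangle\cong\Z_5\times\Z$.

\begin{Proposition}\label{J1}
There exists a 2-knot $J_1$ with group
$$G_1=\langle G_0,x,y\mid x^2=y^3,\ xy^{-1}=[x^2,a]\rangle$$
and meridian $\nu=x^2\mu$.
\end{Proposition}

\begin{Proof}
We apply Lemma \ref{slide} to the triple
$$\big(x^2y^{-3},\ \ xy^{-1}[x^2,a]^{-1},\ \ x^2\mu\big)$$
in $G_0*F(x,y)$. Modulo the third entry we have $[x^2,a]=[\mu^{-1},a]=1$, so the second entry can be replaced by $xy^{-1}$. Modulo this new entry the first equals $x^{-1}$, so it can be replaced by $x$. Modulo $x$, the other two entries are $y^{-1}$ and $\mu$. We thus arrive at $(x,y,\mu)$.
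\end{Proof}

The choice of $\nu$, in place of $\mu$, as the meridian is essential. It conjugates $a$ to $b$, so once it has order two it must interchange them.

\begin{Proposition}\label{Delta}
Let $\Delta=G_1/\nc{\nu^2}$. Then $\nu$ has order two in $\Delta$, and $H_3(\Delta;\Q)$ is infinite dimensional.
\end{Proposition}

\begin{Proof}
By (\ref{Omega}), the element $s^{-1}c\in\Omega$ commutes with $a$. Neither $s$ nor $c$ lies in $P$, so $s^{-1}c$ is cyclically reduced of length two in the amalgam defining $\Omega$, and has infinite order. Therefore $\langle a,s^{-1}c\rangle\cong\Z_5\times\Z$, and we may form the amalgam
$$G_0*_{\Z_5\times\Z}\Omega,$$
identifying the two elements called $a$, and $\mu$ with $s^{-1}c$.

By (\ref{Gamma}) and (\ref{Omega}), this group is obtained from $G_1$ by adding a generator $c$ and the relations
$$c=x^2\mu,\qquad c^2=1,\qquad cac^{-1}=x^2ax^{-2}.$$
The third relation follows from the first, because $\mu$ commutes with $a$. Hence the amalgam is $\Delta$, with $\nu=c$. In particular, $\nu$ has order two. Finally, $H_3(\Z_5\times\Z;\Q)=0$, so the Mayer--Vietoris sequence shows that $H_3(\Omega;\Q)$ injects into $H_3(\Delta;\Q)$. Apply Proposition \ref{H3}.
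\end{Proof}

\begin{Theorem}\label{main2}
There exists a smooth knotted sphere in $S^4$ whose complement $M$ satisfies
$$\dim_\Q\big(\Q\otimes_{\Z[\pi_1(M)]}\pi_2(M)\big)=\infty.$$
In particular, $\pi_2(M)$ is not finitely generated as a module over $\pi_1(M)$, and $\pi_1(M)$ is not of type $FP_3$.

Every closed connected surface has a smooth embedding with the same properties. In the non-orientable case, it can be chosen to have any normal Euler number which occurs for that surface.
\end{Theorem}

\begin{Proof}
By Lemma \ref{hopf}, it suffices to find embeddings for which $H_3(\pi_1(M);\Q)$ is infinite dimensional.

Let $G_0'$ be a second copy of $G_0$, and let $\gamma\in G_0'$ have order two. Apply Lemma \ref{satellite} to the 5-twist-spun trefoil and $J_1$. We obtain a 2-knot $J_2$ with group
$$G_2=(G_0'*G_1)/\nc{\gamma\nu^{-1}}.$$
The relation $\gamma=\nu$ forces $\nu^2=1$. By Proposition \ref{Delta}, therefore, $G_2=G_0'*_{\Z_2}\Delta$. Since $H_3(\Z_2;\Q)=0$, the infinite dimensional space $H_3(\Delta;\Q)$ injects into $H_3(G_2;\Q)$. This proves the theorem for the sphere.

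The group of a connected sum of knotted surfaces is the free product of the two groups, with their meridians identified. An unknotted orientable surface has group $\Z$, so its connected sum with $J_2$ has group $G_2$. An unknotted non-orientable surface has group $\Z_2$, so its connected sum with $J_1$ has group $\Delta$. The unknotted surfaces realize every genus and, by \cite{Ma}, every possible normal Euler number. Neither is changed by a connected sum with a sphere.
\end{Proof}

There are infinitely many such spheres with pairwise non-isomorphic groups. Indeed, taking the connected sum of $J_2$ with any 2-knot is an amalgamation over $\Z$, so $H_3(G_2;\Q)$ injects into the third homology of the new group. Sums with different numbers of Spun Trefoils are distinguished by the dimensions of their rational Alexander modules.

\begin{Remark}\rm
For a diagram of $J_2$, Theorem \ref{calculus} gives a finitely presented crossed module whose kernel is not finitely generated. The calculation of the algebraic 2-type therefore cannot, in general, be carried past the crossed module to a finite presentation of $\pi_2(M)$, even for spheres. We have not decided whether the second homotopy module of a knotted sphere can be finitely generated without being finitely presented.
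\end{Remark}

\end{document}
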